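\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cY{\mathcal{Y}}
\def\HH{\mathrm{H}}
\def\dd{\mathrm{d}}
\def\mi{\mathfrak{m}}
\def\pp{\mathfrak{p}}

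\begin{document}

\title{Critical values and moduli of toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quasi-smooth hypersurfaces of degree at least three on all invariant curves of a projective simplicial toric variety have a separated moduli stack with quasi-projective coarse space, whether or not the automorphism group is reductive. The method also settles the case of weighted projective spaces in all degrees, and applies to hypersurface sections of arbitrary smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper constructs quasi-projective moduli spaces of hypersurfaces in varieties whose automorphism groups need not be reductive. The main case is that of toric varieties. The construction rests on a covariant of a hypersurface that is made from critical values and is always stable in the sense of Geometric Invariant Theory (GIT).

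Let us first describe the problem. By a theorem of Mumford \cite[\S4.2]{GIT}, smooth hypersurfaces of degree at least $3$ in $\PP^n$ are stable, and so have a quasi-projective moduli space. Now replace $\PP^n$ by a projective simplicial toric variety $Y$ with an ample line bundle $L$. The moduli space should be the quotient of the locus $H\subset |L|$ of quasi-smooth hypersurfaces by the group $\Aut(Y,L)$ of automorphisms preserving the class of $L$. This group is often non-reductive, and then Mumford's argument does not apply. Finite stabilizers alone do not make a quotient separated, and even a separated moduli space need not be quasi-projective \cite{kollar}.

The problem goes back to the work of Aspinwall, Greene and Morrison \cite[\S3]{AGM} and of Batyrev and Cox \cite{BC}, and it is one of the motivating problems of non-reductive GIT \cite[\S2.1]{DK}. Bunnett \cite{bunnett} solved it for Cartier hypersurfaces in weighted projective spaces under a condition $(\mathfrak C)$ on unipotent stabilizers, which is needed to apply the theory of \cite{BDHK}. Recently, Bunnett and Namanya \cite[Theorem 6.2]{BN} obtained affine moduli spaces under a hypothesis on the discriminant when $\Aut(Y)$ is reductive, and they proposed removing the reductivity assumption. Our first result needs none of these hypotheses.

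\begin{theorem}\label{T:toric}
Let $L$ be an ample line bundle on a projective simplicial toric variety $Y$ of dimension $n\geq 1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $L\cdot C\geq 3$ for every torus-invariant curve $C$;
\item[(b)] $Y$ is smooth, $L\cdot C\geq 2$ for every torus-invariant curve $C$, and $(Y,L)$ is not $(\PP^n,\cO(2))$.
\end{enumerate}
Then $\Aut(Y,L)$ acts properly on the quasi-smooth locus $H\subset |L|$, and there is a quasi-projective geometric quotient $H/\Aut(Y,L)$.
\end{theorem}

\noindent Neither of the bounds $3$ and $2$ can be lowered; see Example \ref{E:sharp}. For weighted projective spaces, we get a complete answer in all degrees, Cartier or not.

\begin{theorem}\label{T:weighted}
Let $Y=\PP(a_0,\dots,a_n)$ be well formed, with $n\geq 1$ and $a_0\geq\dots\geq a_n$. Suppose that the locus $H$ of quasi-smooth hypersurfaces of degree $d$ is non-empty. The following are equivalent:
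\begin{enumerate}
\item some point of $H$ has finite stabilizer in $\Aut(Y)$;
\item $d>2a_0$, or $d=2a_0>2a_1$;
\item $\Aut(Y)$ acts properly on $H$, with a quasi-projective geometric quotient.
\end{enumerate}
\end{theorem}

\noindent The equivalence of (1) and (2) is due to Esser \cite[Theorem 3.1]{esser}; the new assertion is (3).

Here is the idea of the proofs. Suppose that $Y\subset\PP^N$ is smooth and that a form $f$ of degree $m\geq 3$ cuts out a smooth divisor on it. For a linear form $\eta$, consider the function $\eta-f$ on the affine cone over $Y$. The symmetric functions of its critical values are polynomials in $\eta$. We show that these polynomials have no common zero other than $\eta=0$. A tuple of forms with no non-trivial common zero is GIT stable for the full group $\SL(N+1)$, however unstable $Y$ itself may be. This replaces the action of $\Aut(Y)$ by an action of a reductive group on stable points.

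The argument makes no use of the torus, and it allows the ambient variety to move.

\begin{theorem}\label{T:smooth}
Let $Y$ be a smooth projective variety of dimension $n\geq 1$. Let $L$ be a line bundle such that $\HH^0(Y,L\otimes A^{-2})\neq 0$ for some very ample $A$, and assume that $(Y,L)$ is not $(\PP^n,\cO(2))$. Then every linear algebraic subgroup of $\Aut(Y,L)$ acts properly on the locus of smooth divisors in $|L|$, with a quasi-projective geometric quotient.
\end{theorem}

\begin{theorem}\label{T:pairs}
Fix $m\geq 2$. Let $\cH$ be the Hilbert scheme of pairs $X\subset Y\subsetneq \PP^N$ with fixed Hilbert polynomials, where $Y$ is a smooth non-degenerate variety of positive dimension and $X\in|\cO_Y(m)|$ is smooth. Then $\PGL(N+1)$ acts properly on $\cH$, with a quasi-projective geometric quotient.
\end{theorem}

No positivity of $K_Y+X$ is assumed here, in contrast with the general quasi-projectivity theorems of Viehweg \cite{viehweg} and Kov\'acs and Patakfalvi \cite{KP}. Nor do we need a Torelli theorem, as in the approach of Bakker, Brunebarbe and Tsimerman \cite{BBT}. For complete intersections in $\PP^N$, the corresponding questions were studied by Benoist \cite{benoist1,benoist2}.

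Several of our tools have a history. The polynomial whose roots are the critical values of a deformation is the Lyashko--Looijenga map of singularity theory \cite{looijenga}, and the critical value of $\eta-f$ is the Legendre transform of $f$. A different covariant in the dual variables, the associated form of a smooth hypersurface in $\PP^n$, was studied by Alper and Isaev \cite{AI} and shown to be polystable by Fedorchuk and Isaev \cite{FI}. Inducing an action up to a reductive group is a standard device of non-reductive GIT; see \cite{DK}.

\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $0$. Varieties are irreducible, and $\PP M$ is the space of lines in a vector space $M$. Stable means properly stable in the sense of \cite{GIT}.

We say that an action of a linear algebraic group $G$ on $H$ \emph{has quasi-projective moduli} if it is proper and admits a quasi-projective geometric quotient. In that case $[H/G]$ is a separated Deligne--Mumford stack with coarse space $H/G$. Quotients by finite groups preserve quasi-projectivity. Hence, to verify this property, we may replace $G$ by its identity component or by a finite cover of the latter.

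\subsection*{Roadmap of the paper}
Section \ref{S:critical} defines the critical polynomial and states a general result, Theorem \ref{T:main}. The non-vanishing statement on which everything depends is the subject of Section \ref{S:nonvanishing}. Theorem \ref{T:main} is proved in Section \ref{S:stability}, and the four theorems above are deduced in Section \ref{S:applications}.

\section{Critical polynomials of quasi-smooth hypersurfaces}\label{S:critical}

\subsection{Homogeneous coordinates}\label{SS:setting}
Let a diagonalizable group $D$ act faithfully on a smooth variety $U$. Assume that $[U/D]$ is a proper Deligne--Mumford stack whose coarse space $Y$ has dimension $n\geq 1$. The two examples to keep in mind are Cox's presentation of a projective simplicial toric variety \cite{cox,BCS} and a torus torsor over a smooth projective variety.

For a character $\alpha$ of $D$, let $S_\alpha$ be the finite-dimensional space of regular functions $f$ on $U$ with $f(\delta x)=\alpha(\delta)f(x)$ for $\delta\in D$. We call $f\in S_\alpha$ \emph{quasi-smooth} if $f$ and $\dd f$ have no common zero on $U$. By properness, such $f$ form an open subset $\widetilde H\subset S_\alpha$. We fix $\alpha$, assume that $\widetilde H\neq\emptyset$, and write $H$ for the image of $\widetilde H$ in $\PP S_\alpha$.

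Choose a character $\beta$, an integer $m\geq 2$, and subspaces $V_a\subset S_{a\beta}$ for the integers $a$ with $1\leq a\leq m/2$. Put
\[
V:=\bigoplus_a V_a,\qquad W:=S_{\alpha-m\beta}.
\]
Let $U^\circ\subset U$ be a dense open subset that is a $D$-torsor over a smooth open subvariety of $Y$, and set
\[
\widehat Y:=(U^\circ\times\GG_m)/D,\qquad\text{where }\ \delta\cdot(x,s)=(\delta x,\beta(\delta)^{-1}s).
\]
This smooth variety of dimension $n+1$ plays the role of the affine cone over $Y$. The group $\GG_m$ acts on it by scaling $s$. We regard $\zeta\in V_a$ as the function $s^a\zeta(x)$ on $\widehat Y$. For $f\in\widetilde H$ and non-zero $h\in W$, we also have the rational function
\[
F:=s^m f(x)/h(x)\in k(\widehat Y).
\]

\begin{definition}\label{D:admissible}
A \emph{translation} is a $k$-derivation $\xi$ of $k(\widehat Y)$ such that $\xi(V)\subset k$ and $\xi(V_a)=0$ for $a<m/2$. The triple $(\beta,m,V)$ is \emph{admissible} if:
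\begin{enumerate}
\item[(A1)] $W\neq 0$;
\item[(A2)] $k(\widehat Y)$ is algebraic over the subfield generated by $V$;
\item[(A3)] $\xi^2F\neq 0$ for all non-zero translations $\xi$, all $f\in\widetilde H$ and all non-zero $h\in W$.
\end{enumerate}
\end{definition}

If $V$ is concentrated in degrees less than $m/2$, then (A2) forces every translation to vanish, and so implies (A3).

\begin{theorem}\label{T:main}
Suppose that $(\beta,m,V)$ is admissible. Let $\widetilde G$ be a linear algebraic group that acts on $U$, contains $D$ as a central subgroup, and preserves each $V_a$. Assume that $G:=\widetilde G/D$ acts on $Y$ with finite kernel. Then the action of $G$ on $H$ has quasi-projective moduli.
\end{theorem}

We fix an admissible triple until the end of Section \ref{S:stability}.

\subsection{The variety of critical points}
By (A2), the map $V\to T^\vee_y\widehat Y$, $\eta\mapsto\dd_y\eta$, is surjective for $y$ in a dense $\GG_m$-stable open subset $\widehat Y^\circ$. Put $T:=\widetilde H\times W\times V$ and
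\[
\Lambda:=\{(y,f,h,\eta)\in\widehat Y^\circ\times T \mid h(y)\neq 0,\ \dd_y\eta=\dd_yF\}.
\]
This is a bundle of affine spaces of dimension $\dim V-n-1$ over a dense open subset of $\widehat Y^\circ\times\widetilde H\times W$. So $\Lambda$ is a smooth variety of dimension $\dim T$. In the same way, for $h\neq 0$ the fiber $\Lambda_{f,h}\subset\widehat Y^\circ\times V$ of $\Lambda$ over $(f,h)$ is a smooth variety of dimension $\dim V$ that dominates $\widehat Y$.

\begin{lemma}\label{L:integral}
Let $(\Lambda',R)$ be one of the pairs
\[
(\Lambda_{f,h},\,k[V])\qquad\text{or}\qquad (\Lambda,\,k[\widetilde H_0\times W\times V]),
\]
where $f\in\widetilde H$, $h\neq 0$, and $\widetilde H_0\subset\widetilde H$ is a non-empty affine open subset. Then $R$ injects into $k(\Lambda')$, and $k(\Lambda')$ is finite over the fraction field of $R$. Moreover, for each $\zeta\in V$ the function $\zeta(y)$ on $\Lambda'$ is integral over $R$.
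\end{lemma}

\begin{proof}
For integrality, we must show that $\zeta(y)$ lies in every valuation ring $\cO_0$ of $k(\Lambda')$ containing the image of $R$. Apply the valuative criterion of properness to $[U/D]$. It gives an algebraically closed extension $K$ of $k(\Lambda')$ and a valuation ring $(\cO,\mi)$ of $K$ dominating $\cO_0$, such that the generic point $y$ is represented by a pair $(x,s)\in U(\cO)\times K^*$. Here we use that $D$-torsors over $\cO$ are trivial. We have $f\in\widetilde H(\cO)$, and the coefficients of $h$ and of $\eta=\sum_a\eta_a$ lie in $\cO$.

Put $c:=f(x)/h(x)$. The components of the equation $\dd_y\eta=\dd_yF$ along $s$ and along $x$ read
\begin{equation}\label{E:critical}
mc=\sum_a a\,s^{a-m}\eta_a(x),\qquad
\dd_xf=c\,\dd_xh+h(x)\sum_a s^{a-m}\,\dd_x\eta_a .
\end{equation}
Suppose $s\notin\cO$. Then $s^{a-m}\in\mi$ for all $a$, and so $c\in\mi$. It follows that $f(x)=c\,h(x)$ and $\dd_xf$ both vanish modulo $\mi$. This is impossible because the reduction of $f$ is quasi-smooth. Hence $s\in\cO$, and $\zeta(y)=s^a\zeta(x)\in\cO$ for $\zeta\in V_a$.

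Together with (A2), this shows that $k(\Lambda')$ is algebraic over the image of $R$. Since $\dim\Lambda'=\dim R$, the remaining assertions follow.
\end{proof}

\subsection{The critical polynomial}
The critical value is the regular function
\[
\tau:=\eta(y)-F(y)=\sum_a\Bigl(1-\frac am\Bigr)\eta_a(y)
\]
on $\Lambda$, where the second equality is the first equation in \eqref{E:critical}.

\begin{definition}
The \emph{critical polynomial}
\[
P(z;f,h,\eta)=z^\mu+c_1(f,h,\eta)z^{\mu-1}+\dots+c_\mu(f,h,\eta)
\]
is the characteristic polynomial of $\tau$ for the finite extension $k(\Lambda)/k(T)$.
\end{definition}

By Lemma \ref{L:integral} and the normality of $T$, the $c_i$ are regular on $T$. In particular, they are polynomials in $h$ and $\eta$. The identity $P(\tau;f,h,\eta)=0$ holds everywhere on $\Lambda$, and so on each $\Lambda_{f,h}$.

\begin{lemma}\label{L:degrees}
The functions $c_i$ are $\widetilde G$-invariant. The restriction $c_{i,a}$ of $c_i$ to $\widetilde H\times W\times V_a$ is homogeneous in $f$, $h$, $\eta$ of degrees
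\[
-r_{i,a},\qquad r_{i,a},\qquad \frac ma\,r_{i,a},\qquad\text{where }\ r_{i,a}:=\frac{ia}{m-a}.
\]
In particular, $c_{i,a}=0$ unless these degrees are integers.
\end{lemma}

\begin{proof}
The group $\widetilde G$ acts birationally on $\Lambda$, compatibly with its action on $T$, and preserves $\tau$. This gives the invariance. Next, for $\lambda\in\GG_m$ the automorphisms of $\Lambda$ that send $(y,f,h,\eta)$ to
\begin{equation}\label{E:scalings}
(y,\lambda f,\lambda h,\eta),\qquad (y,\lambda f,h,\lambda\eta),\qquad
\Bigl(\lambda y,f,h,\sum_a\lambda^{m-a}\eta_a\Bigr)
\end{equation}
multiply $\tau$ by $1$, $\lambda$ and $\lambda^m$, respectively. The third gives the degree $im/(m-a)$ in $\eta$. The second then gives the degree in $f$, and the first gives the degree in $h$.
\end{proof}

\section{Non-vanishing of critical values}\label{S:nonvanishing}

The result of this section says that the critical values of $\eta-F$ cannot all tend to zero as $\eta$ tends to a non-zero homogeneous element of $V$. It is the only place where the bound $a\leq m/2$ and condition (A3) are needed.

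\begin{prop}\label{P:nonvanishing}
Let $f\in\widetilde H$ and $0\neq h\in W$. Suppose that a monic polynomial $Q(z;\eta)\in k[V][z]$ satisfies $Q(\tau;\eta)=0$ on $\Lambda_{f,h}$. Then for every non-zero homogeneous $\zeta_0\in V$, the polynomial $Q(z;\zeta_0)$ has a non-zero root.
\end{prop}

\begin{remark}
The gradient of $\tau$ with respect to $\eta$ is the critical point $y$, which stays bounded by Lemma \ref{L:integral}. So if all branches of $\tau$ vanish along the line $k\zeta_0$, they vanish there to order at least one, and so does the derivative of $\tau$ along that line. This derivative is $\zeta_0(y)$, whose degree is too small for such vanishing. The quadric $F=x_0x_1$ on $k^2$ shows why (A3) is needed in the borderline degree $m/2$: for $\eta=t_0x_0+t_1x_1$, the only critical value is $t_0t_1$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{P:nonvanishing}]
Extend $\zeta_0$ to a homogeneous basis $\zeta_0,\dots,\zeta_r$ of $V$, with $\zeta_j\in V_{a_j}$. By (A2), $r\geq 1$. Write $\eta=\sum t_j\zeta_j$, so that $k[V]=k[t_0,\dots,t_r]$, and let $\pp:=(t_1,\dots,t_r)$ be the ideal of the line $k\zeta_0$.

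The field $E:=k(\Lambda_{f,h})$ is finite over $k(V)$ and contains $k(\widehat Y)$. Its elements $u_j:=\zeta_j(y)$ are integral over $k[V]$. The derivations $\partial_j:=\partial/\partial t_j$ extend uniquely to $E$, and the extensions commute. On $\Lambda_{f,h}$ we have $\dd F=\sum t_j\,\dd u_j$ and $\tau=\sum t_ju_j-F$. Therefore $\dd\tau=\sum u_j\,\dd t_j$, that is,
\begin{equation}\label{E:legendre}
\partial_j\tau=u_j\qquad\text{for } j=0,\dots,r.
\end{equation}

The third action in \eqref{E:scalings} preserves $\Lambda_{f,h}$. It gives $t_j$ weight $m-a_j\geq m/2$, while $u_j$ has weight $a_j$ and $\tau$ has weight $m$. If an element of $E$ has weight $w$, then the $i^{th}$ coefficient of its minimal or characteristic polynomial over $k(V)$ has weight $iw$.

Assume that $Q(z;\zeta_0)$ is a power of $z$. The minimal polynomial of $\tau$ divides $Q$ in $k[V][z]$, so it also becomes a power of $z$ at $\zeta_0$. By homogeneity, its non-leading coefficients lie in $\pp$. We derive a contradiction in two steps.

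\begin{lemma}\label{L:order}
The $i^{th}$ coefficient of the characteristic polynomial of $u_0$ lies in $\pp^i$.
\end{lemma}

\begin{proof}
Put $\kappa:=k(t_0,t_2/t_1,\dots,t_r/t_1)$, so that $k(V)=\kappa(t_1)$. Let $\mathbb K$ be the field of Puiseux series in $t_1$ over $\bar\kappa$, with valuation $\ord$. This field is algebraically closed, and a polynomial in $k[V]$ has order at least $i$ exactly when it lies in $\pp^i$. It therefore suffices to show that $\ord u_0\geq 1$ under every $k(V)$-embedding $E\subset\mathbb K$.

Fix such an embedding. Then $\ord u_j\geq 0$ for all $j$ by integrality, and $\ord\tau>0$ by our assumption. The derivation $\theta:=\sum_{j\geq 1}t_j\partial_j$ kills $\kappa$ and fixes $t_1$, while $\partial_0$ preserves $\kappa$ and kills $t_1$. So they extend to $\mathbb K$ by the formulas
\[
\theta\Bigl(\sum_q \gamma_qt_1^q\Bigr)=\sum_q q\,\gamma_qt_1^q,\qquad
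\partial_0\Bigl(\sum_q \gamma_qt_1^q\Bigr)=\sum_q(\partial_0\gamma_q)\,t_1^q .
\]
By uniqueness, these extensions agree on $E$ with the given ones. As $\ord\tau>0$ and the characteristic is zero, $\ord\tau=\ord\theta\tau$. By \eqref{E:legendre}, the element $\theta\tau=\sum_{j\geq1}t_ju_j$ has order at least $1$. Hence $\ord u_0=\ord\partial_0\tau\geq\ord\tau\geq 1$.
\end{proof}

The coefficient in Lemma \ref{L:order} has weight $ia_0$, while every monomial in $\pp^i$ has weight at least $im/2$. If $a_0<m/2$, all these coefficients vanish, and so $u_0=0$. This is absurd, since $\Lambda_{f,h}$ dominates $\widehat Y$. Thus $a_0=m/2$, and the same comparison of weights shows that the coefficients do not involve $t_0$. Then $u_0$ is algebraic over $k(t_1,\dots,t_r)$, and so
\begin{equation}\label{E:flat}
\partial_0u_0=0.
\end{equation}

\begin{lemma}\label{L:translation}
The derivation $\partial_0$ restricts to a non-zero translation $\xi$ of $k(\widehat Y)$ with $\xi^2F=0$.
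\end{lemma}

\begin{proof}
Put $b_j:=\partial_0u_j$. By \eqref{E:legendre} we also have $b_j=\partial_ju_0$, and so $\partial_0b_j=0$ by \eqref{E:flat}. Thus $u_j=b_jt_0+b_j'$, where both $b_j$ and $b_j'$ are killed by $\partial_0$ and hence are algebraic over $k(t_1,\dots,t_r)$.

The characteristic polynomial of $u_j$ is
\[
\prod_\sigma\bigl(z-\sigma(b_j)t_0-\sigma(b_j')\bigr)\in k[t_1,\dots,t_r][t_0,z],
\]
where $\sigma$ runs over the $k(V)$-embeddings of $E$ into an algebraic closure. Its part of top degree in $(t_0,z)$ is $\prod_\sigma(z-\sigma(b_j)t_0)$. So $b_j$ is integral over $k[t_1,\dots,t_r]$. But $b_j$ has weight $a_j-m/2\leq 0$, and all the variables have positive weight. We conclude that $b_j\in k$, and that $b_j=0$ if $a_j<m/2$.

In particular, $\partial_0$ preserves the field $k(u_0,\dots,u_r)$. By (A2), it then preserves $k(\widehat Y)$, and its restriction $\xi$ is a translation. If $\xi=0$, then $\partial_ju_0=b_j=0$ for all $j$, so $u_0$ is constant. This is impossible for a non-zero element of positive weight. Finally, $\dd F=\sum t_j\,\dd u_j$ gives $\xi F=\sum b_jt_j$, and therefore $\xi^2F=b_0=0$ by \eqref{E:flat}.
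\end{proof}

Lemma \ref{L:translation} contradicts (A3), and the proposition follows.
\end{proof}

\section{Stability and existence of quotients}\label{S:stability}

We begin with two formal lemmas, and then apply them to the critical polynomial to prove Theorem \ref{T:main}.

\subsection{Quotients from stable covariants}
Let $M$ be a representation of a connected reductive group $\Gamma$, and let $(\PP M)^s$ be the stable locus. The first lemma is a form of \cite[Proposition 2.18]{GIT}.

\begin{lemma}\label{L:reductive}
Let $Z\subset\PP M'$ be an invariant locally closed subscheme, where $M'$ is another representation of $\Gamma$. If there is an equivariant morphism $\Phi\colon Z\to(\PP M)^s$, then the action of $\Gamma$ on $Z$ has quasi-projective moduli.
\end{lemma}

\begin{proof}
Fix a maximal torus of $\Gamma$. Points of $(\PP M)^s$ have only finitely many weight polytopes, and each has the origin in its interior. For $N\gg0$, the $N^{th}$ multiple of each of these polytopes contains the negatives of all weights of $M'$ in its interior. Embed $Z$ in $\PP M\times\PP M'$ as the graph of $\Phi$. By the Hilbert--Mumford criterion, all points of $Z$ are stable with respect to $\cO(N,1)$. So $Z$ is an invariant open subscheme of the stable locus of its scheme-theoretic closure. Now apply \cite[Theorem 1.10 and Corollary 2.5]{GIT}.
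\end{proof}

\begin{lemma}\label{L:nonreductive}
Let $\bar\Gamma$ be the quotient of $\Gamma$ by a finite central subgroup that acts on $M$ by scalars. Let a linear algebraic group $G$ act on a projective space, preserving an open subset $H$. Suppose that there are a homomorphism $G\to\bar\Gamma$ with finite kernel and a $G$-equivariant morphism $\Phi\colon H\to(\PP M)^s$. Then the action of $G$ on $H$ has quasi-projective moduli.
\end{lemma}

\begin{proof}
Let $G_0$ be the kernel, and put $G':=G/G_0\subset\bar\Gamma$ and $H':=H/G_0$. A power of the anticanonical bundle of the projective space descends to a $G'$-linearized ample line bundle on $H'$. Since $\bar\Gamma/G'$ is quasi-projective, \cite[Proposition 7.1]{GIT} shows that
\[
Z:=\bar\Gamma\times^{G'}H'
\]
is a quasi-projective variety. It is normal, so it embeds equivariantly in the projectivization of a representation of $\Gamma$ by \cite[Corollary 1.6 and Proposition 1.7]{GIT}.

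The morphism $\Phi$ factors through $H'$ and extends to an equivariant morphism $Z\to(\PP M)^s$. By Lemma \ref{L:reductive}, the action of $\bar\Gamma$ on $Z$ has quasi-projective moduli. As $[Z/\bar\Gamma]=[H'/G']$, the same holds for the action of $G'$ on $H'$, and hence for that of $G$ on $H$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}
Let $\mathcal I$ be the set of pairs $(i,a)$ with $c_{i,a}\neq 0$, and let $e>0$ be a common multiple of the integers $r_{i,a}$ for $(i,a)\in\mathcal I$. By Lemma \ref{L:degrees}, the formula
\[
\Phi(f):=\bigl(c_{i,a}(f,\cdot,\cdot)^{e/r_{i,a}}\bigr)_{(i,a)\in\mathcal I}\ \in\
M:=\bigoplus_{(i,a)\in\mathcal I}\Sym^eW^\vee\otimes\Sym^{em/a}V_a^\vee
\]
defines a $\widetilde G$-equivariant morphism $\widetilde H\to M$, homogeneous of degree $-e$. Proposition \ref{P:nonvanishing}, applied to $Q=P(z;f,h,\cdot)$, says that
\begin{equation}\label{E:no-zeros}
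\text{for all $0\neq h\in W$ and $0\neq\eta\in V_a$, there is $i$ with } c_{i,a}(f,h,\eta)\neq 0.
\end{equation}
In particular $\Phi(f)\neq0$, and we obtain a $G$-equivariant morphism $\Phi\colon H\to\PP M$.

The group $\Gamma':=\GL(W)\times\prod_a\GL(V_a)$ acts on $M$. Its central subtorus
\[
T_0:=\{(\nu,(\lambda^a)_a)\mid\nu,\lambda\in\GG_m\}
\]
acts by scalars. Let $\Gamma$ be the identity component of the subgroup of elements $(g,(g_a)_a)$ with $\det g=\prod_a\det g_a=1$. Then $\Gamma\to\bar\Gamma:=\Gamma'/T_0$ is a central isogeny.

We claim that $\Phi(f)$ is $\Gamma$-stable. Given a non-trivial one-parameter subgroup of $\Gamma$, let $w$ and $w'$ be its largest weights on $W$ and on $V$. The weights on each of these spaces sum to zero. So $w,w'\geq 0$, and they are not both zero. Choose eigenvectors $h\in W$ and $\eta\in V_a$ of weights $w$ and $w'$. By \eqref{E:no-zeros}, $\Phi(f)$ has a non-zero component of weight
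\[
-ew-\frac{em}{a}\,w'<0 .
\]
This applies equally to the inverse subgroup, so the claim follows from the Hilbert--Mumford criterion.

The homomorphism $\widetilde G\to\Gamma'$ takes $D$ into $T_0$, and so induces $G\to\bar\Gamma$. Suppose that $g\in\widetilde G$ maps into $T_0$. Composing $g$ with a suitable scaling of $\widehat Y$, we get an automorphism of $k(\widehat Y)$ that fixes $V$ pointwise. By (A2) there are only finitely many such automorphisms. Scalings act trivially on $k(Y)$, so $g$ induces one of finitely many automorphisms of $Y$. Thus $G\to\bar\Gamma$ has finite kernel, and Lemma \ref{L:nonreductive} completes the proof. \qed

\medskip
The ring of invariants of a non-reductive group need not be finitely generated. Nevertheless, finitely many semi-invariants classify quasi-smooth hypersurfaces.

\begin{corollary}
In the situation of Theorem \ref{T:main}, there are forms $I_0,\dots,I_r$ on $S_\alpha$ of the same degree, semi-invariant under $\widetilde G$ with the same character and without common zeros on $H$, such that $[f],[f']\in H$ lie in the same $G$-orbit if and only if
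\[
[I_0(f):\dots:I_r(f)]=[I_0(f'):\dots:I_r(f')].
\]
\end{corollary}

\begin{proof}
Embed $H/G$ in $\PP^r$. The invariant morphism $H\to\PP^r$ is given by a tuple of forms with no common factor. Such a tuple is unique up to a scalar and has no common zero on $H$.
\end{proof}

\section{Moduli of toric hypersurfaces and of smooth pairs}\label{S:applications}

\subsection{Toric varieties}
Let $Y$ be a projective simplicial toric variety, with primitive ray generators $v_\rho$ and invariant divisors $D_\rho$. We use Cox's presentation $Y=U/D$, in which $S_\alpha$ is a graded piece of the Cox ring $k[x_\rho]$. Let $\widetilde G$ be the group of graded automorphisms of this ring. By \cite[\S4]{cox}, the group $\Aut(Y)$ is linear algebraic, $\widetilde G$ acts on $U$, and $\widetilde G/D$ is the identity component of $\Aut(Y)$. So it is enough to find an admissible triple in which each $V_a$ is either $0$ or $S_{a\beta}$.

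\begin{proof}[Proof of Theorem \ref{T:toric}]
Write $L=\cO(\sum l_\rho D_\rho)$, and let
\[
\Pi=\{q\in\mathbb R^n\mid\langle q,v_\rho\rangle\geq-l_\rho\text{ for all }\rho\}
\]
be its lattice polytope. The numbers $L\cdot C$ are the lattice lengths of the edges of $\Pi$. We may assume that the origin is a vertex. Let $e_1,\dots,e_n$ be the primitive vectors along the edges at this vertex.

Suppose that a finite set $\Theta\subset\ZZ^n$ contains $0,e_1,\dots,e_n$ and satisfies $m\Theta\subset\Pi$. Put
\[
b_\rho:=-\min_{q\in\Theta}\langle q,v_\rho\rangle,\qquad
\beta:=\Bigl[\sum b_\rho D_\rho\Bigr],\qquad V=V_1:=S_\beta .
\]
Then $l_\rho\geq mb_\rho$ for all $\rho$, which gives (A1). For $q\in\Theta$, the space $V$ contains the monomial $\zeta_q:=\prod x_\rho^{\langle q,v_\rho\rangle+b_\rho}$, and $\zeta_q/\zeta_0$ is the character $q$ of the torus. Hence $\zeta_0,\zeta_{e_1},\dots,\zeta_{e_n}$ is a transcendence basis of $k(\widehat Y)$, which gives (A2).

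In case (a), take $m=3$ and $\Theta=\{0,e_1,\dots,e_n\}$. Then (A3) is automatic.

In case (b), we may assume that $Y\neq\PP^n$, since otherwise (a) applies. We claim that for every $i$ there is $j\neq i$ with $2(e_i+e_j)\in\Pi$. Use the coordinates $q_1,\dots,q_n$ given by the basis $e_1,\dots,e_n$ of $\ZZ^n$. Let $\ell_ie_i$, with $\ell_i\geq 2$, be the vertices adjacent to the origin. By smoothness, the edges at $\ell_ie_i$ have primitive directions $-e_i$ and $e_j+p_{ij}e_i$ for $j\neq i$, where $p_{ij}\in\ZZ$.

Fix $i$. If $p_{ij}\geq 0$, then $\Pi$ contains $2e_j$ and $(\ell_i+2p_{ij})e_i+2e_j$, and so it contains $2(e_i+e_j)$. The same is true if $p_{ji}\geq0$. There remains the case where $p_{ij},p_{ji}\leq-1$ for all $j\neq i$. The face of $\Pi$ spanned by $e_i$ and $e_j$ satisfies $q_i\leq\ell_i+p_{ij}q_j$. Evaluating at $\ell_je_j$ gives $\ell_i\geq-p_{ij}\ell_j\geq\ell_j$, and symmetrically $\ell_j\geq\ell_i$. So $\ell_j=\ell_i$ and $p_{ij}=-1$ for all $j\neq i$. The edges at $\ell_ie_i$ now show that $\Pi$ lies in the half-space $\sum_j q_j\leq\ell_i$. Thus $\Pi$ is a multiple of the standard simplex and $Y=\PP^n$. This contradiction proves the claim.

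Take $m=2$, and let $\Theta$ consist of $0$, the $e_i$, and all $e_i+e_j$ with $i\neq j$ and $2(e_i+e_j)\in\Pi$. Applying a translation $\xi$ to the identity $\zeta_0\zeta_{e_i+e_j}=\zeta_{e_i}\zeta_{e_j}$ gives a $k$-linear relation among four distinct monomials. Therefore $\xi\zeta_0=\xi\zeta_{e_i}=0$. By the claim, this holds for every $i$. So $\xi=0$, and (A3) holds.

In both cases, Theorem \ref{T:main} applies.
\end{proof}

\begin{remark}\label{R:polytope}
The proof of (a) uses neither ampleness nor the Cartier condition. The conclusion holds for every Weil divisor whose polytope contains a lattice translate of $3\Delta$, where $\Delta$ is an $n$-dimensional lattice simplex. For ample $L$, it is enough to have $L\cdot C\geq3$ for the invariant curves through one fixed point.
\end{remark}

\subsection{Weighted projective spaces}
Here $U=\mathbb A^{n+1}\setminus\{0\}$ and $D=\GG_m$, and $\Aut(Y)=\widetilde G/D$.

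\begin{proof}[Proof of Theorem \ref{T:weighted}]
Assume (2). Take $\beta=1$, $m=d$, and $V_a=S_a$ for $a\leq a_0$, with $V_a=0$ otherwise. Then $W=k$, and $\widehat Y$ is an open subset of $\mathbb A^{n+1}$ on which $F$ is a constant multiple of $f$. All the variables lie in $V$, so (A1) and (A2) hold. If $d>2a_0$, then (A3) is automatic. If $d=2a_0>2a_1$, then every translation is a constant multiple of $\partial/\partial x_0$. In this case, quasi-smoothness at $(1,0,\dots,0)$ forces $x_0^2$ to occur in $f$, and so (A3) holds again. Theorem \ref{T:main} now gives (3).

Clearly (3) implies (1). For completeness, we recall why (1) implies (2). Suppose that (2) fails and $f$ is quasi-smooth. If some variable $x_j$ is a monomial of $f$, then $f$ is equivalent to $x_j$, and its stabilizer contains an $n$-dimensional torus. Otherwise, quasi-smoothness at $(1,0,\dots,0)$ shows that $f$ involves $x_0$ and that $d=a_0+a_j$ for some $j\neq 0$. Then
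\[
\frac{\partial f}{\partial x_j}\frac{\partial}{\partial x_0}-\frac{\partial f}{\partial x_0}\frac{\partial}{\partial x_j}
\]
is a non-zero derivation of degree $0$ that kills $f$. It is not a multiple of the Euler derivation, so the stabilizer is again infinite.
\end{proof}

\subsection{Smooth ambient varieties}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
Let $U\to Y$ be the torsor under $D=\GG_m^2$ defined by $L$ and $A$, with characters $\alpha$ and $\beta$ such that $S_\alpha=\HH^0(Y,L)$ and $S_\beta=\HH^0(Y,A)$. The identity component of the given group has a finite cover $G$ for which $L$ and $A$ can be linearized \cite[\S\S2 and 4]{KKLV}. Put $\widetilde G:=G\times D$ and $V=V_1:=S_\beta$. Then $\widehat Y$ is an open subset of the affine cone over $Y\subset\PP V^\vee$, and so (A2) holds.

If $(Y,A)=(\PP^n,\cO(1))$, then $\deg L\geq 3$, and the triple is admissible for $m=3$. Otherwise take $m=2$, so that (A1) holds by assumption. A non-zero translation is a non-zero constant vector field on $V^\vee$ tangent to the affine cone. If one exists, then $Y\subset\PP V^\vee$ is itself a cone. A smooth cone is a linear space, which we have excluded. So (A3) holds, and Theorem \ref{T:main} applies.
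\end{proof}

\subsection{Pairs}
Let $V$ be the space of linear forms on $\PP^N$. The scheme $\cH$ of Theorem \ref{T:pairs} is the locally closed subscheme of the flag Hilbert scheme that parametrizes smooth families $\mathcal X\subset\cY$ with $\cO_{\cY}(\mathcal X)\simeq\cO_{\cY}(m)$ locally on the base. It need not be normal or even reduced. For this reason, we construct the covariant from traces.

\begin{proof}[Proof of Theorem \ref{T:pairs}]
Let $\widetilde\cH\to\cH$ be the $\GG_m$-torsor of equations $f\in\HH^0(Y,\cO(m))$ of $X$. Let $\cY\to\widetilde\cH$ be the universal ambient variety, of relative dimension $n$. Write $j^1$ for the relative first jet of a section of $\cO_{\cY}(m)$, and define
\[
Z:=\{(y,g,z)\in\cY\times\Sym^mV\times\mathbb A^1\mid j^1_y(g-zf)=0\}.
\]
Since $\Sym^mV$ generates first jets, $Z$ is a vector bundle over $\cY$. It is smooth over $\widetilde\cH$ of relative dimension $\dim\Sym^mV$. Since $j^1f$ vanishes nowhere, forgetting $z$ is a closed immersion of $Z$ into $\cY\times\Sym^mV$. Hence the projection
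\[
p\colon Z\to\widetilde\cH\times\Sym^mV
\]
is a projective morphism between smooth $\widetilde\cH$-schemes. It follows that $Rp_*\cO_Z$ is a perfect complex whose formation commutes with base change on $\widetilde\cH$.

Let $\sigma_j(Y,f,g)$ be the trace of multiplication by $z^j$ on this complex. It is a $\GL(V)$-invariant regular function, homogeneous of degree $j$ in $g$ and of degree $-j$ in $f$. The function $\sigma_0$ is the rank, so it takes finitely many integer values. Let $\mu\geq1$ be an upper bound for them.

Fix a closed point $(Y,f)$. The fiber $Z_{Y,f}$ is irreducible of dimension $\dim\Sym^mV$. As $m\geq2$, some $g$ cuts out a divisor with an ordinary double point at a point $y\notin X$, and then $(y,g,0)$ is isolated in its fiber under $p$. So $Z_{Y,f}\to\Sym^mV$ is proper, surjective and generically finite. Let $R(z;g)$ be the characteristic polynomial of the function $z$ for this map. Its coefficients are polynomials in $g$, and its degree is at most $\mu$. The power sums of its roots are the $\sigma_j(Y,f,g)$, as one sees over the open set where the map is finite and \'etale.

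Now apply \S\ref{SS:setting} to the punctured affine cone $U$ over $Y$, with $D=\GG_m$, $\beta=1$, $\alpha=m$ and $V_1=V$. This triple is admissible, as in the proof of Theorem \ref{T:smooth}, because $Y$ is not a linear space. Take $h=1$, so that $F=f$. At a point $(y,\eta)\in\Lambda_{f,1}$ we have
\[
\dd_y\eta=\dd_yf,\qquad \eta(y)=mf(y),\qquad \tau=(m-1)f(y).
\]
So $\eta^m-zf$ has vanishing first jet at $y$ for
\[
z=m\,\eta(y)^{m-1}=c\,\tau^{m-1},\qquad c:=\frac{m^m}{(m-1)^{m-1}}.
\]
Thus $R(c\,\tau^{m-1};\eta^m)=0$ on $\Lambda_{f,1}$. By Proposition \ref{P:nonvanishing}, $R(z;\eta^m)$ has a non-zero root for every $\eta\neq0$. By Newton's identities, the forms $\eta\mapsto\sigma_j(Y,f,\eta^m)$ with $1\leq j\leq\mu$ have no non-trivial common zero.

Put $e:=\mu!$. The tuple $\bigl(\sigma_j(Y,f,\eta^m)^{e/j}\bigr)_{1\leq j\leq\mu}$ has degree $-e$ in $f$, and so defines an $\SL(V)$-equivariant morphism
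\[
\cH\to\PP\bigl((\Sym^{me}V^\vee)^{\oplus\mu}\bigr).
\]
As in \S\ref{SS:proof}, evaluation at a vector of largest weight shows that its image consists of stable points. The flag Hilbert scheme embeds equivariantly in the projectivization of a representation, so Lemma \ref{L:reductive} finishes the proof.
\end{proof}

\begin{example}\label{E:sharp}
Finally, let us check that the numerical bounds in Theorem \ref{T:toric} are best possible. Smooth quadrics in $\PP^n$ have infinite stabilizers, which accounts for the exception in (b). On $\PP(2,2,1,1)$, the line bundle $\cO(4)$ is the square of an ample line bundle, so it has degree at least $2$ on every curve. Yet all its quasi-smooth members have infinite stabilizers by Theorem \ref{T:weighted}. Thus $3$ cannot be replaced by $2$ in (a).

On $\PP^1\times\PP^1$, the graphs of self-maps of $\PP^1$ of degree $r\geq3$ are smooth members of one ample linear system, which has degree $1$ on one of the rulings. The graph of $z^r$ is the limit as $t\to0$ of the graphs of $z^r+tz^{r-1}$. For $t\neq0$ these all lie in one orbit. That orbit does not contain the graph of $z^r$, since the two maps have different numbers of critical points. So no geometric quotient exists, and $2$ cannot be replaced by $1$ in (b). We do not determine which toric linear systems outside the range of Theorems \ref{T:toric}--\ref{T:smooth} and Remark \ref{R:polytope} have quasi-projective moduli.
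\end{example}

\end{document}
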